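\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\title[Exact non-genericity of hypersurface variations]
{Exact non-genericity of variations of Hodge structure for hypersurfaces of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07}

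\begin{document}
\maketitle

\begin{abstract}
We determine the local structure of the scheme of integral elements of Griffiths's transversality system at the infinitesimal variation of Hodge structure of any smooth hypersurface of dimension $n\geq1$ and degree $d\geq3$. The hypersurface variations are nowhere dense, except for five pairs $(n,d)$ where the scheme is a point, and we compute their codimension in every case. For $n\geq2$, with six further exceptions which we also describe, the scheme is smooth at these points, all nearby integral elements come from Artinian complete intersections, and the codimension is $(d-1)\binom{n+d}{d}-(n+1)(n+3)$.
\end{abstract}

Our starting point is the following result of Allaud \cite{All}.

\begin{thm}[Allaud]\label{thm_old}
For $n\geq3$ and $d\geq n+3$, some proper subvariety of the variety of integral elements of Griffiths's system contains the infinitesimal variations of Hodge structure of all smooth hypersurfaces of dimension $n$ and degree $d$.
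\end{thm}

Allaud and Fernandez \cite{AF} reached the same conclusion for generic toric hypersurfaces and projective complete intersections of high degree. Earlier, Carlson and Donagi \cite{CD} had studied the maximality of hypersurface variations. The variety of integral elements need not be irreducible, so Theorem \ref{thm_old} does not say whether hypersurfaces are special inside the components on which they lie. In fact its subvariety contains these components entirely (see the final remark). We settle this question for hypersurfaces in projective space, with no restriction on $n$ or $d$.

Fix a polarized Hodge structure $H$ with the Hodge numbers of the primitive cohomology of a smooth hypersurface of degree $d$ in $\mathbb P^{n+1}$. Let $V_k$ be the scheme of integral elements of dimension
$$k=\binom{n+d+1}{n+1}-(n+2)^2$$
(for cubic surfaces we put $k=0$). Let $\cH\subset V_k$ be the set of those which are isomorphic, through a complex graded isometry, to the infinitesimal variation of a smooth hypersurface.

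\begin{thm}\label{thm_dense}
Let $n\geq1$ and $d\geq3$. If $(n,d)$ is one of
\begin{equation}\label{five}
(1,3),\quad(1,4),\quad(2,3),\quad(2,4),\quad(4,3),
\end{equation}
then $V_k$ is a point. In all other cases $\cH$ is nowhere dense in $V_k$: its Zariski closure contains no irreducible component of $V_k$.
\end{thm}

The additional integral elements are obtained by replacing the partial derivatives of the equation by an arbitrary regular sequence of $n+2$ forms of degree $d-1$. They form a set $\cC$ with $\cH\subset\cC\subset V_k$. Our main result is that in general there are no others near $\cH$. Let $\gamma$ be the dimension of the group of graded isometries of $H$.

\begin{thm}\label{thm_main}
Let $n\geq1$ and $d\geq3$, with $(n,d)$ not in \eqref{five}. Then $\overline\cH$ has pure dimension $k+\gamma-1$, and exactly one of the following cases applies.
\begin{enumerate}
\item[(a)] If $n\geq2$ and $(n,d)\neq(2,5),(3,3),(3,4),(3,5),(5,3),(7,3)$, then $\cC$ is a smooth Zariski open subscheme of $V_k$, in which $\cH$ has codimension
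$$c(n,d)=(d-1)\binom{n+d}{d}-(n+1)(n+3).$$
\item[(b)] If $n=1$ or $(n,d)=(3,3),(3,4),(5,3)$, then $V_k=G(k,\Sym^2\C^h)$, where $2h=\dim H$, and $\cH$ has codimension $k\binom{h+1}2-k^2-k-h^2+1$.
\item[(c)] If $(n,d)=(3,5)$ or $(7,3)$, then $\cH$ lies in an open subscheme of $V_k$ isomorphic to $\Sym^3\C^k$, and has codimension $k(k+1)(k-4)/6$ in it.
\item[(d)] If $(n,d)=(2,5)$, then at every point of $\cH$ the analytic germ of $V_k$ is isomorphic to the germ at the origin of
$$\C^{1070}\times\{\rho\in\hom(\C^{31},\C^6)\mid{}^t\rho\,\rho=0\}.$$
It has two branches, both of dimension $1166$, while $\dim\cH=1001$.
\end{enumerate}
\end{thm}

Case (a) includes the whole range of Theorem \ref{thm_old}. For sextic threefolds, for instance, the codimension is $396$.

Here is the idea of the proof. A tangent vector to $V_k$ is encoded by the first variation $Y$ of the Yukawa coupling. The equations of $V_k$ say that certain second differences of $Y$ vanish. We solve these equations without reference to the Jacobian ideal. We then use the Koszul relations between the generators of the ideal to recognize $Y$ as a deformation of the complete intersection. This last step fails only for quintic surfaces, where the defect can be computed.

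The first section constructs $\cC$ and the form $Y$. The second solves the linear equations, and the third deduces the tangent spaces. The fourth deals with quintic surfaces. In the last section we check the numerical hypotheses and prove Theorems \ref{thm_dense} and \ref{thm_main}.

\section{The integral elements of complete intersections, the Yukawa form of a tangent vector}

Put $N=n+2$ and $S=\C[x_1,\dots,x_N]=\bigoplus S_t$, and set
$$\ell=N-2\lceil N/d\rceil,\qquad a=d\lceil N/d\rceil-N,\qquad\sigma=N(d-2)=2a+\ell d.$$
Thus $0\leq a<d$. Until the last section we assume $\ell\geq1$.

We write $H=H_0\oplus\dots\oplus H_\ell$ for the complexified Hodge structure, where $H_j=H^{n-q,q}$ with $q=j+(n-\ell)/2$. If $Q$ is the polarization, then $\langle v,v'\rangle=(-1)^qQ(v,v')$, for $v\in H^{n-q,q}$, is a symmetric form pairing $H_j$ perfectly with $H_{\ell-j}$. The horizontal tangent space $V=\mathfrak g^{-1,1}$ of the period domain consists of the self-adjoint endomorphisms of $H$ of degree $1$. An \emph{integral element} is a subspace of $V$ whose elements commute \cite{CGGH}. The scheme $V_k\subset G(k,V)$ is defined by the vanishing of the commutator on the tautological bundle. We denote by $G^0$ the group of graded isometries of $H$, so that $\gamma=\dim G^0$.

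Let $\cU\subset G(N,S_{d-1})$ be the open set of subspaces spanned by a regular sequence. For $W\in\cU$ put $J=(W)$ and $R=S/J$. The Hilbert function of $R$ does not depend on $W$, and $\dim R_d=k$. By Macaulay's theorem (see \cite{Don}), $R_\sigma$ is a line and the products $R_t\times R_{\sigma-t}\to R_\sigma$ are perfect pairings. Choose $0\neq\lambda\in R_\sigma^*\subset S_\sigma^*$, and equip
$$H_W=R_a\oplus R_{a+d}\oplus\dots\oplus R_{a+\ell d}$$
with the form $\lambda(vv')$. Then $R_d$ acts faithfully on $H_W$ by commuting self-adjoint operators of degree $1$.

\begin{defn}
Let $\cM$ be the space of triples $(W,\lambda,\iota)$, where $\iota:H_W\to H$ is a graded isometry. We set
$$\Theta:\cM\to V_k,\qquad\Theta(W,\lambda,\iota)=\iota R_d\,\iota^{-1},\qquad\cC=\Theta(\cM).$$
\end{defn}

The space $\cM$ is a principal $G^0$-bundle over a $\C^*$-bundle over $\cU$. It is therefore smooth, of pure dimension $\dim\cU+\gamma+1$.

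Let $\cJ\subset\cU$ be the set of spans of the partial derivatives of smooth forms of degree $d$, and let $\cM_\cJ$ be its preimage in $\cM$. The theory of residues \cite{Gri,CG} identifies the primitive cohomology of a smooth hypersurface with $H_W$, the differential of the period map with multiplication by $R_d$, and the cup product with $\lambda(vv')$. This holds up to nonzero constants on each graded piece. Rescaling the pieces removes the constants from the multiplication, and self-adjointness then forces those in $\langle\,,\rangle$ to be equal. Hence
$$\cH=\Theta(\cM_\cJ).$$
A general form is determined up to a scalar by the span of its partial derivatives (\cite[\S4(b)]{CG}, see also \cite{Wan}). So $\dim\cJ=\dim S_d-1$, and
\begin{equation}\label{codim}
\dim\cU-\dim\cJ=N(\dim S_{d-1}-N)-\dim S_d+1=c(n,d).
\end{equation}

Now fix $p=(W,\lambda,\iota)\in\cM$, and identify $H$ with $H_W$ and $E=\Theta(p)$ with $R_d$. Let $\Lambda=\C[\eps]/(\eps^2)$. A tangent vector to $V_k$ at $E$ is a free submodule $\tilde E\subset V\otimes\Lambda$ of rank $k$ which lifts $E$ and whose elements commute.

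\begin{defn}
A \emph{marking} of $\tilde E$ is a pair of linear maps $S_d\to\tilde E$, $u\mapsto\tilde u$, and $S_a\to H_0\otimes\Lambda$, $m\mapsto\tilde m$, which lift the quotient maps. The \emph{Yukawa form} $Y$ of the marked vector is defined by
$$\langle\tilde u_1\cdots\tilde u_\ell\,\tilde m,\tilde m'\rangle=\lambda(u_1\cdots u_\ell mm')+\eps\,Y(u_1,\dots,u_\ell,m,m').$$
\end{defn}

The form $Y$ is symmetric in the $u_i$ and in $m,m'$. We call its arguments \emph{blocks}. When $a=0$ we set $m=m'=1$ and do not count them. The number of blocks is thus
$$L=\ell+2\quad\text{if }a\geq1,\qquad L=\ell\quad\text{if }a=0.$$
A hat on a block denotes the product of all the other blocks.

Two markings of $\tilde E$ differ by $(\eps A,\eps B)$, with arbitrary $A\in\hom(S_d,R_d)$ and $B\in\hom(S_a,R_a)$. Their Yukawa forms differ by
$$Y_{A,B}=\sum_i\lambda\big(A(u_i)\hat u_i\big)+\lambda\big(B(m)\hat m\big)+\lambda\big(B(m')\hat m'\big).$$
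For $\mu\in S_\sigma^*$ we put $Y_\mu=\mu(u_1\cdots u_\ell mm')$. We write $(J^2)^\perp\subset S_\sigma^*$ for the annihilator of $(J^2)_\sigma$.

\begin{prop}\label{prop_marked}
The space $T_p\cM$ is isomorphic to the space of marked tangent vectors whose Yukawa form is $Y_\mu$ for some $\mu\in(J^2)^\perp$, in such a way that $d\Theta$ forgets the marking. Consequently:
\begin{enumerate}
\item a tangent vector lies in $\im d\Theta$ if it has a Yukawa form $Y_\mu+Y_{A,B}$ with $\mu\in(J^2)^\perp$;
\item $\ker d\Theta\simeq\{(\mu,A,B)\mid\mu\in(J^2)^\perp,\ Y_\mu=Y_{A,B}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
A first order deformation of $(W,\lambda)$ is given by $\varphi\in\hom(W,R_{d-1})$ and a functional $\lambda+\eps\mu$, subject to
\begin{equation}\label{mu_phi}
\mu(wr)=-\lambda(\varphi(w)r)\qquad(w\in W,\ r\in S_{\sigma-d+1}).
\end{equation}
By Macaulay's theorem, $\mu$ satisfies this for some $\varphi$ if and only if $\mu\in(J^2)^\perp$, and $\varphi$ is then unique. A vector $v\in T_p\cM$ consists of such a $\mu$ and a lift $\iota_\eps$ of $\iota$. The formulas $\tilde u=\iota_\eps u\iota_\eps^{-1}$ and $\tilde m=\iota_\eps(m)$ define a marking of $d\Theta(v)$ with form $Y_\mu$.

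If this marked vector is trivial, then $\mu=0$. So $\iota_\eps$ is an element of $G^0(\Lambda)$ which commutes with $E$ and fixes $H_0$. As $H_0$ generates $H$ under $E$, we get $v=0$.

For surjectivity, attach to any marked vector the map
$$\pi:\Sym(S_d)\otimes S_a\otimes\Lambda\to H\otimes\Lambda,\qquad u_1\cdots u_j\otimes m\mapsto\tilde u_1\cdots\tilde u_j\tilde m.$$
It is onto by Nakayama's lemma. The pullback of $\langle\,,\rangle$ by $\pi$ is determined by $Y$, and its radical is $\ker\pi$. For two marked vectors with the same form, the maps $\pi$ therefore differ by some $\chi\in G^0(\Lambda)$ with $\chi\equiv1$ modulo $\eps$. The second marking is then $(\chi\tilde u\chi^{-1},\chi\tilde m)$. Given a marked vector with form $Y_\mu$, it now suffices to take any $v$ above $\mu$ and to replace $\iota_\eps$ by $\chi\iota_\eps$.
\end{proof}

The appearance of $(J^2)^\perp$ is classical in the study of Gorenstein quotients of a fixed polynomial ring; see \cite{IK}, and \cite{Isa} for complete intersections. The difficulty here is that a point of $V_k$ does not come with a polynomial ring.

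\section{Solution of the linearized equations}

Let $d_1,\dots,d_L\geq1$ have sum $t$. We regard $S_{d_1}\otimes\dots\otimes S_{d_L}$ as a graded piece of the polynomial ring $T=S^{\otimes L}$. Let $T_i$ be the space of linear forms of the $i$-th factor. Let $K_{ij}\subset T_iT_j$ be spanned by the elements $x^{(i)}y^{(j)}-y^{(i)}x^{(j)}$ with $x,y\in S_1$. We call a linear form $Y$ on $S_{d_1}\otimes\dots\otimes S_{d_L}$ \emph{additive} if
$$Y(b_1,\dots,b_L)=\sum_i\Psi_i(b_i,\hat b_i)\quad\text{with }\Psi_i\in(S_{d_i}\otimes S_{t-d_i})^*.$$

\begin{prop}\label{prop_add}
Let $L\geq4$. If $Y$ vanishes on the ideal generated by the products $K_{ij}K_{i'j'}$, with $i,j,i',j'$ distinct, then $Y$ is additive.
\end{prop}

This is a multigraded analogue of the fact that the Specht ideal of shape $(L-2,2)$ is radical \cite{Yan}. We give a direct proof. Two subsets of a set are called \emph{adjacent} if they differ by the exchange of one element. We write $I\alpha$ for $I\cup\{\alpha\}$.

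\begin{lemma}\label{lem_conn}
Let $X$ be a finite set, and let $(e_i)$ be a family of at least two nonnegative integers with $e_i+e_j<|X|$ for $i\neq j$. Let $\Delta(i,I)$ be defined for $I\subset X$ with $|I|=e_i$. If $\Delta(i,I)=\Delta(j,I')$ whenever $i\neq j$ and $I\cap I'=\emptyset$, then $\Delta$ is constant.
\end{lemma}

\begin{proof}
Two adjacent subsets of size $e_i$ are disjoint from a common subset of size $e_j$. So $\Delta(i,I)$ does not depend on $I$, and hence not on $i$ either.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_add}]
We may treat separately each monomial $b_1\cdots b_L=z_1\cdots z_t$, where the $z_\alpha$ are variables, possibly repeated. Put $\Sigma=\{1,\dots,t\}$ and $z_C=\prod_{\alpha\in C}z_\alpha$ for $C\subset\Sigma$. Then $Y(P)=Y(z_{P_1},\dots,z_{P_L})$ is a function on the ordered partitions $P$ of $\Sigma$ with $|P_i|=d_i$. The hypothesis gives
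\begin{equation}\label{second}
Y(P)-Y((\alpha\beta)P)-Y((\alpha'\beta')P)+Y((\alpha\beta)(\alpha'\beta')P)=0
\end{equation}
whenever $\alpha,\beta,\alpha',\beta'$ lie in four different parts of $P$. We show by induction on $t$ that any function satisfying \eqref{second} has the form $\sum\psi_i(P_i)$. This is enough: after averaging over the permutations of $\Sigma$ which preserve $\alpha\mapsto z_\alpha$, the value $\psi_i(C)$ depends only on $z_C$.

Suppose first that all $d_i=1$, so that $Y$ is a function on the symmetric group $\mathfrak S_L$. The operators $(1-(\alpha\beta))(1-(\alpha'\beta'))$ are permuted by conjugation, so they kill the representation generated by $Y$. By Young's rule, every irreducible representation other than the trivial and the standard one contains a nonzero vector on which two disjoint transpositions act by $-1$. Hence $Y$ is a combination of matrix coefficients of the permutation representation, as required.

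Now suppose that $d_1\geq2$, and fix $\omega\in\Sigma$. The induction hypothesis applies to the partitions with $\omega\in P_1$. After subtracting a function $\sum\psi_i(P_i)$, we may assume that $Y$ vanishes on them. Let $\omega\in P_j$ with $j\neq1$. Applying \eqref{second} with $\alpha\in P_1$ and $\beta=\omega$ shows that $Y(P)$ is unchanged by exchanges between parts other than $P_1,P_j$. Thus $Y(P)=f_j(P_1,P_j)$.

Let $C,C'$ be adjacent subsets of $\Sigma\setminus\{\omega\}$ of size $d_1$, with $C'=(\alpha\beta)C$ and $\alpha\in C$. Put $X=\Sigma\setminus(C\cup C'\cup\{\omega\})$. For $j\geq2$ and $I\subset X$ of size $d_j-1$, set
$$\Delta(j,I)=f_j(C,I\omega)-f_j(C',I\omega).$$
Let $i\neq j$, and let $I'\subset X$ of size $d_i-1$ be disjoint from $I$. As $L\geq4$, there is some $\omega'\in X\setminus(I\cup I')$. Choose $P$ with $P_1=C$, $P_j=I\omega$ and $P_i=I'\omega'$. Equation \eqref{second} for $(\alpha\beta)$ and $(\omega\omega')$ reads $\Delta(j,I)=\Delta(i,I')$. By Lemma \ref{lem_conn}, $\Delta$ is a number $\Delta(C,C')$ which depends only on $C$ and $C'$.

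Three pairwise adjacent sets cover at most $d_1+2$ elements, and $t-1-(d_1+2)\geq d_j-1$. So a single $I$ serves for all three, and $\Delta$ sums to zero around the triangle. The adjacency graph of the $d_1$-subsets of $\Sigma\setminus\{\omega\}$ is the $1$-skeleton of a convex polytope, the hypersimplex, all of whose $2$-faces are triangles. Hence $\Delta(C,C')=\psi_1(C)-\psi_1(C')$ for some function $\psi_1$. Then $f_j(C,P_j)-\psi_1(C)$ does not depend on $C$; call it $\psi_j(P_j)$. Set $\psi_1=0$ on the sets containing $\omega$, and $\psi_j=0$ for $j\geq2$ on the sets not containing $\omega$. We obtain $Y=\sum\psi_i(P_i)$.
\end{proof}

Let $\Omega=S\otimes S_1$ be the module of differentials, with $\deg\dd x_i=1$. For $b\geq1$ let $F_b=S_b\otimes S$, graded by total degree, with $S$ acting on the second factor. We use the two maps
$$D_0:F_b\to S,\quad u\otimes r\mapsto ru,\qquad\qquad D_1:F_b\to\Omega,\quad u\otimes r\mapsto r\,\dd u.$$
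Euler's formula gives $\ker D_1\subset\ker D_0$. Moreover, for $e=0,1$:
\begin{equation}\label{De}
\begin{gathered}
D_e\text{ is onto in degrees}\geq b+e,\\
\ker D_e\text{ is generated in degrees}\leq b+e+1.
\end{gathered}
\end{equation}
The first assertion is clear for $e=0$. For $e=1$, the image contains $x\,\dd(yr)-y\,\dd(xr)=r(x\,\dd y-y\,\dd x)$ for all $r\in S_{b-1}$ and $x,y\in S_1$. So in degree $b+1$ it contains the kernel of the contraction $\Omega\to S$ with the Euler field, and it also maps onto $S_{b+1}$. For the second assertion, the cokernel of $D_e$ has finite length and lives in degrees $<b+e$, so its second syzygies have degree at most $b+e+1$.

\begin{lemma}\label{lem_rel}
Let $L\geq3$, and suppose that $\sum\Psi_i(b_i,\hat b_i)$ factors through the product $b_1\cdots b_L\in S_t$. Then every $\Psi_i$ vanishes on $\ker D_1$. If one of the $\Psi_i$ is zero, then every $\Psi_i$ vanishes on $\ker D_0$.
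\end{lemma}

\begin{proof}
Fix a monomial $z_\Sigma$ as above, and put $\psi_i(C)=\Psi_i(z_C,z_{\Sigma\setminus C})$. For $\alpha\neq\beta$, Lemma \ref{lem_conn} applies to $\psi_i(I\alpha)-\psi_i(I\beta)$, with $X=\Sigma\setminus\{\alpha,\beta\}$ and $e_i=d_i-1$. So this difference is a number $\delta(\alpha,\beta)$ independent of $(i,I)$. Choosing $I$ disjoint from three given elements shows that $\delta$ is a cocycle, say $\delta(\alpha,\beta)=\delta(\alpha)-\delta(\beta)$. Hence $\psi_i(C)=\sum_{\alpha\in C}(\delta(\alpha)+c_i)$ for some constants $c_i$.

Since $\delta(\alpha)=\delta(\beta)$ when $z_\alpha=z_\beta$, we may define $\theta_i\in\Omega_t^*$ by $\theta_i(z_{\Sigma\setminus\{\alpha\}}\dd z_\alpha)=\delta(\alpha)+c_i$, one monomial at a time. Then $\Psi_i=\theta_i\circ D_1$. If some $\Psi_i$ is zero, then $\delta(\alpha,\beta)=0$ and every $\psi_i$ is constant, which is the second assertion.
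\end{proof}

The next lemma brings in the ideal $J$.

\begin{lemma}\label{lem_glue}
Let $e\in\{0,1\}$ and $\sigma\geq2d-2+b+e$. If $\Psi\in(F_b)_\sigma^*$ vanishes on $J_d\cdot\ker D_e$, then there are a linear form $\theta$ and a map $A\in\hom(S_b,R_b)$ such that
$$\Psi(u,r)=\theta\big(D_e(u\otimes r)\big)+\lambda\big(A(u)r\big).$$
\end{lemma}

\begin{proof}
Put $\Gamma=\ker D_e$. By Macaulay's theorem, the forms $\lambda(A(u)r)$ are exactly those vanishing on $JF_b$. So it suffices to show that $(\Gamma\cap JF_b)_\sigma\subset J_d\Gamma_{\sigma-d}$.

Let $w_1,\dots,w_N$ be a basis of $W$, and let $\xi=\sum w_i\xi_i\in\Gamma_\sigma$. The relation $\sum w_iD_e\xi_i=0$ holds in a free module, and the $w_i$ form a regular sequence. Therefore $D_e\xi_i=\sum_jw_j\eta_{ij}$, with $\eta_{ij}=-\eta_{ji}$ of degree $\sigma-2d+2\geq b+e$. By \eqref{De} we can write $\eta_{ij}=D_e\zeta_{ij}$ with $\zeta_{ij}=-\zeta_{ji}$. Replacing $\xi_i$ by $\xi_i-\sum_jw_j\zeta_{ij}$ does not change $\xi$, and puts $\xi_i$ in $\Gamma_{\sigma-d+1}$. Finally $\sigma-d\geq b+e+1$ because $d\geq3$, so $\Gamma_{\sigma-d+1}=S_1\Gamma_{\sigma-d}$ by \eqref{De}.
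\end{proof}

\section{The tangent spaces to the variety of integral elements}

We return to an arbitrary point $p\in\cM$. We let $\End(S_1)$ act on $S$ by derivations.

\begin{prop}\label{prop_kernel}
If $L\geq3$ and $\sigma\geq2d-1$, then $\ker d\Theta$ has dimension $N^2+1$, and its image in $T_W\cU$ is tangent to the $GL_N$-orbit of $W$. In particular $\Theta$ has constant rank $\dim\cU+\gamma-N^2$.
\end{prop}

\begin{proof}
For $\eta\in\End(S_1)$ and $s\in\C$, the triple
\begin{equation}\label{trivial}
(\mu,A,B)=(\lambda\circ\eta+2s\lambda,\ \eta,\ \eta+s)
\end{equation}
satisfies $Y_\mu=Y_{A,B}$ and $\mu\in(J^2)^\perp$. By \eqref{mu_phi} it moves $W$ along $-\eta$. If $A=0$, the form $r\,\dd x\mapsto\lambda(r\eta(x))$ on $\Omega_\sigma$ vanishes on $D_1(F_d)$. Then $\eta=0$ by \eqref{De}, since $\sigma\geq d+1$ and $R_1=S_1$. So the triples \eqref{trivial} form a space of dimension $N^2+1$. By Proposition \ref{prop_marked}, it remains to see that every solution of $Y_\mu=Y_{A,B}$ is of this kind. Note that $(A,B)$ determines $\mu$.

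Suppose $a\geq1$. By Lemma \ref{lem_rel}, $\lambda(B(m)r)=\theta(r\,\dd m)$ for some $\theta\in\Omega_\sigma^*$. This vanishes for $r\in J$. Since $\sigma-d+1\geq a+1$, \eqref{De} shows that $\theta$ vanishes on $W\Omega_{\sigma-d+1}$. So $\theta$ is a form on $R_{\sigma-1}\otimes S_1$, that is, $\theta(r\,\dd x)=\lambda(r\eta(x))$ for some $\eta\in\End(S_1)$. Thus $B=\eta$, and after subtracting a triple \eqref{trivial} we may assume $B=0$.

The second part of Lemma \ref{lem_rel} now gives $\lambda(A(u)r)=\mu_1(ur)$ for some $\mu_1\in S_\sigma^*$. This form vanishes on $S_dJ_{\sigma-d}$, which equals $J_\sigma$ because $\sigma-d\geq d-1$. So $\mu_1$ is a multiple of $\lambda$, and $A$ is a multiple of the quotient map. Such a pair $(A,0)$ is of the form \eqref{trivial}, with $\eta$ scalar.

If $a=0$, then $B$ is a scalar and $\sigma\geq3d$. The argument given for $B$, applied instead to $A$, shows that $A=\eta$ for some $\eta$.
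\end{proof}

\begin{prop}\label{prop_yuk}
If $L\geq4$, every Yukawa form can be written
\begin{equation}\label{additive}
Y=\sum_i\Psi(u_i,\hat u_i)+\Psi'(m,\hat m)+\Psi'(m',\hat m'),
\end{equation}
where the terms in $\Psi'$ are absent if $a=0$.
\end{prop}

\begin{proof}
It suffices to check the hypothesis of Proposition \ref{prop_add}, and then to symmetrize. Let $x,y\in S_1$ and $r,r'\in S_{d-1}$. The operator $\widetilde{xr}\,\widetilde{yr'}-\widetilde{yr}\,\widetilde{xr'}$ is divisible by $\eps$. So is the vector given by the same formula with $r'\in S_{a-1}$. The operators $\tilde u$ commute and are self-adjoint, and $\eps^2=0$. It follows that $Y$ vanishes on the multiples of $K_{ij}K_{i'j'}$, except possibly when one of the two pairs of blocks is $\{m,m'\}$.

For that case, number the blocks $u_1,u_2,m,m'$ by $1,2,3,4$, and fix the others. We know that $Y$ vanishes on the ideal $\mathfrak a=(K_{13}K_{24},\,K_{14}K_{23})$. Take $\kappa\in K_{12}$ and $\kappa'\in K_{34}$, and put $Z(\tau)=Y(\kappa\kappa'\tau)$ for $\tau$ of multidegree $(d-1,d-1,a-1,a-1)$. Since $Y$ is symmetric in $m,m'$, the form $Z$ changes sign when the factors $3$ and $4$ are exchanged. If $a=1$, this already gives $Z=0$.

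Let $a\geq2$. Any two transpositions generate $\mathfrak S_3$, so $K_{ij}T_h\subset K_{ih}T_j+K_{jh}T_i$ for distinct $i,j,h$. Hence
\begin{align*}
K_{13}K_{34}(K_{12}T_4)&\subset K_{13}K_{14}(K_{34}T_2)+\mathfrak a\\
&\subset K_{13}K_{14}(K_{23}T_4+K_{24}T_3)+\mathfrak a\subset\mathfrak a.
\end{align*}
So $Z$ vanishes on the multiples of $K_{13}$. By antisymmetry it vanishes on those of $K_{14}$, and therefore on those of $K_{34}$. Then $Z$ is also invariant under the exchange of the factors $3$ and $4$, so $Z=0$.
\end{proof}

\begin{lemma}\label{lem_normal}
Let $L\geq4$ and $a\geq1$. Every tangent vector has a marking such that $\tilde g=0$ for $g\in J_d$ and $Y=\sum_i\Psi(u_i,\hat u_i)$, where $\Psi$ vanishes on $J_d\cdot\ker D_0$. If $a=1$, we may also require $\tilde m=m$.
\end{lemma}

\begin{proof}
Choose a marking with $\tilde m=m$ for which $u\mapsto\tilde u$ factors through $R_d$, and write its form as in \eqref{additive}. Set $u_1=g\in J_d$. Then $Y=0$, and the term $\Psi(g,\hat u_1)$ depends only on the product of the remaining $L-1\geq3$ blocks. So Lemma \ref{lem_rel} applies to the forms $\Psi(u,gr)$ and $\Psi'(m,gr)$. In particular $\Psi'$ vanishes on $J_d\cdot\ker D_1$. As $\sigma\geq2d+2a$, Lemma \ref{lem_glue} gives
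$$\Psi'(m,r)=\theta(r\,\dd m)+\lambda(B(m)r).$$
If $a=1$, then $D_1$ is bijective and we may take $B=0$.

By the Leibniz rule, $Y$ is unchanged if we subtract $\theta(r\,\dd m)$ from $\Psi'$ and replace $\Psi(u,r)$ by $\Psi(u,r)-\theta(r\,\dd u)+\frac1\ell\theta(\dd(ur))$. We then replace $\tilde m$ by $\tilde m-\eps B(m)$, and obtain $\Psi'=0$. Set $u_1=g$ once more. The second part of Lemma \ref{lem_rel} shows that $\Psi(u,gr)$ vanishes on $\ker D_0$.
\end{proof}

\begin{prop}\label{prop_onto}
If $L\geq4$ and $\sigma\geq3d-2$, then $d\Theta:T_p\cM\to T_EV_k$ is onto.
\end{prop}

\begin{proof}
If $a\geq1$, take the marking of Lemma \ref{lem_normal}. Lemma \ref{lem_glue} with $(b,e)=(d,0)$ gives $\Psi(u,r)=\theta(ur)+\lambda(A(u)r)$. So $Y=Y_\mu+Y_{A,0}$ with $\mu=\ell\theta$.

If $a=0$, take a marking with $\tilde g=0$ for $g\in J_d$. Setting $u_1=g$ in \eqref{additive} and applying Lemma \ref{lem_rel} shows that $\Psi$ vanishes on $J_d\cdot\ker D_1$. Here $\sigma\geq4d$, so Lemma \ref{lem_glue} gives $\Psi(u,r)=\theta(r\,\dd u)+\lambda(A(u)r)$. So $Y=Y_\mu+Y_{A,0}$ with $\mu=\theta\circ\dd$.

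In both cases $Y$ and $Y_{A,0}$ vanish when $u_1,u_2\in J_d$. Hence $\mu$ vanishes on $J_d^2S_{\sigma-2d}=(J^2)_\sigma$, and Proposition \ref{prop_marked} concludes.
\end{proof}

\section{The integral elements near a quintic surface}

In this section $(n,d)=(2,5)$. Then $a=1$, $\ell=2$ and $\sigma=12=3d-3$, so Proposition \ref{prop_onto} just fails to apply. We have $H_0=S_1$ and $H_1=R_6$. The spaces $R_4,R_5,R_6$ have dimensions $31,40,44$, and $\gamma=16+\binom{44}2=962$. By Proposition \ref{prop_kernel}, $\Theta$ has rank $124+962-16=1070$.

\begin{prop}\label{prop_quintic}
At every point $E\in\cC$, the germ of $V_k$ is the one described in Theorem \ref{thm_main}(d).
\end{prop}

\begin{proof}
We construct a map $\rho$ satisfying ${}^t\rho\,\rho=0$, compute its differential, and count equations.

\smallskip
\emph{Construction of $\rho$.} Let $U=S_1^*$, with basis $(e_i)$ dual to $(x_i)$. Then $V=U\otimes H_1$, and the commutator of $u,u'\in V$ is, up to sign, $\langle u\wedge u'\rangle\in\bigwedge^2U$. The wedge product and $\langle\,,\rangle$ define a nondegenerate symmetric form on $\bigwedge^2U\otimes H_1$. For $E'\in G(40,V)$ consider
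$$\textstyle\partial:U\otimes E'\to\bigwedge^2U\otimes H_1,\qquad e\otimes u\mapsto e\wedge u.$$
The product of $e\wedge u$ and $e'\wedge u'$ is $-e\wedge e'\wedge\langle u\wedge u'\rangle$. So the image of $\partial$ is isotropic over the scheme $V_k$.

At $E$, up to signs, $\partial$ and its adjoint are the middle maps of the Koszul complex
$$\textstyle0\to R_4\to U\otimes R_5\to\bigwedge^2U\otimes R_6\to\bigwedge^3U\otimes R_7\to\bigwedge^4U\otimes R_8\to0.$$
Its homology is $\Tor^S_\bullet(R,\C)_8$. Since $R$ is a complete intersection of quartics, this is $\bigwedge^2W$, placed in the middle. Thus $\ker\partial=R_4$, and $(\im\partial)^\perp/\im\partial\simeq\bigwedge^2W$ has dimension $6$. Identify $\bigwedge^2U$ with $\bigwedge^2S_1$. If $w=\sum x_iw_i$ and $w'=\sum x_jw'_j$ belong to $W$, with $w_i,w'_j\in S_3$, the class $w\wedge w'$ is represented by $\sum_{i,j}x_i\wedge x_j\otimes w_iw'_j$.

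Trivialize the tautological bundle near $E$, and write $U\otimes R_5=R_4\oplus C$. Over the analytic germ $(V_k,E)$, the image $\partial(C)$ is an isotropic subbundle. The quotient $\partial(C)^\perp/\partial(C)$ is an orthogonal bundle of rank $6$, which we trivialize. The restriction of $\partial$ to $R_4$ induces
$$\rho:(V_k,E)\to(\hom(R_4,\C^6),0),\qquad{}^t\rho\,\rho=0.$$

\smallskip
\emph{The differential of $\rho$.} Mark a tangent vector as in Lemma \ref{lem_normal}, with $\tilde m=m$ and $\tilde u=u+\eps\phi(u)$. Then
\begin{equation}\label{Yq}
\begin{aligned}
Y(u,v,m,m')&=\langle\phi(u)m,vm'\rangle+\langle um,\phi(v)m'\rangle\\
&=\Psi(u,vmm')+\Psi(v,umm').
\end{aligned}
\end{equation}
By \eqref{De}, $\Psi$ vanishes on $W\cdot(\ker D_0)_8$. So there are forms $\nu_w\in S_8^*$, linear in $w\in W$, such that
\begin{equation}\label{nu}
\Psi(v,wq)=\nu_w(vq)\qquad(v\in S_5,\ q\in S_3).
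\end{equation}
The vanishing of $Y$ for $u,v\in J_5$ gives $\nu_w(w'r)=-\nu_{w'}(wr)$ for $r\in S_4$.

The map $d\rho(\phi)$ sends $r\in R_4$ to the class of $\sum_{i,j}e_i\wedge e_j\otimes\phi(x_ir)x_j$. By \eqref{Yq}, for all $y\in S_6$,
$$\langle\phi(x_ir)x_j-\phi(x_jr)x_i,\,y\rangle=\Psi(x_ir,x_jy)-\Psi(x_jr,x_iy).$$
Take $y=w_iw'_j$ and sum over $i,j$. The product of $d\rho(\phi)(r)$ with the class $w\wedge w'$ is found to be
\begin{equation}\label{drho}
\sum_i\Psi(x_ir,w'w_i)-\sum_j\Psi(x_jr,ww'_j)=2\nu_{w'}(wr).
\end{equation}

Suppose that $d\rho(\phi)=0$. Then $\nu$ is a linear form on $W\otimes R_8=(J/J^2)_{12}$, so $\nu_w(y)=\mu(wy)$ for some $\mu\in(J^2)^\perp$. The form $\Psi(v,r)-\mu(vr)$ vanishes for $r\in J_7$, so it equals $\lambda(A(v)r)$ for some $A$. Hence $Y=Y_{2\mu}+Y_{A,0}$. By Proposition \ref{prop_marked}, $\ker d\rho\subset\im d\Theta$, and so $\dim\ker d\rho\leq1070$.

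We claim that $d\rho$ is onto. Let $\varrho$ be a linear form on $\bigwedge^2W\otimes R_4$. Since $J_8=(W\otimes S_4)/\bigwedge^2W$, the formula $\nu_{w'}(wr)=\varrho(w\wedge w',r)$ defines $\nu_{w'}$ on $J_8$. Extend it to $S_8$, linearly in $w'$. We have $J_7=W\otimes S_3$ and $J_5=W\otimes S_1$. So we may define $\Psi$ on $S_5\otimes J_7$ by \eqref{nu}, and on $J_5\otimes S_7$ by $\Psi(wx,r)=-\nu_w(xr)$. The two definitions agree on $J_5\otimes J_7$. Extend $\Psi$ to $S_5\otimes S_7$, and define $Y$ by the second line of \eqref{Yq}.

This $Y$ vanishes for $u\in J_5$, so it is a symmetric bilinear form on $R_5\otimes S_1$. It vanishes when both arguments lie in the kernel of $R_5\otimes S_1\to R_6$, because this kernel is the image of the kernel of $S_5\otimes S_1\to S_6$. By linear algebra, $Y$ is therefore given by the first line of \eqref{Yq} for some $\phi:R_5\to V$. The symmetry of $Y$ in $u,v$ says that $\phi$ is tangent to $V_k$. By \eqref{drho}, $d\rho(\phi)$ corresponds to $2\varrho$. This proves the claim.

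\smallskip
\emph{The count of equations.} Put $t=\dim T_EV_k$. We have shown that $t\leq1070+6\cdot31=1256$. The scheme $V_k$ is defined by $6\binom{40}2=4680$ equations in $G(40,176)$, which has dimension $5440$. So the germ $(V_k,E)$ is defined in $(\C^t,0)$ by an ideal $I\subset\mathfrak m^2$ generated by
$$4680-(5440-t)=t-760\leq496$$
elements. As $d\rho$ is onto, the entries of $\rho$ lift to part of a coordinate system on $(\C^t,0)$. The $\binom{32}2=496$ entries of ${}^t\rho\,\rho$ on or above the diagonal belong to $I$. They are linearly independent in $\mathfrak m^2/\mathfrak m^3$, hence in $I/\mathfrak mI$. It follows that $t=1256$ and that these entries generate $I$.

Finally, ${}^t\rho\,\rho=0$ means that the image of $\rho$ lies in a maximal isotropic subspace of $\C^6$. These subspaces form two irreducible families of dimension $3$, and each family gives an irreducible cone of dimension $3+3\cdot31=96$. So there are two branches, of dimension $1070+96=1166$.
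\end{proof}

\section{The non-genericity theorems in all dimensions and degrees}

We first sort the pairs $(n,d)$ according to the hypotheses used above.

\begin{lemma}\label{lem_num}
Suppose that $(n,d)$ is not in \eqref{five}. Then $L\geq3$, $\sigma\geq2d-1$ and $c(n,d)>0$. The cases (b) and (c) of Theorem \ref{thm_main} are those where $L=3$, with $\ell=1$ and $(\ell,a)=(3,0)$ respectively. In case (a), $L\geq4$ and $\sigma\geq3d-2$.
\end{lemma}

\begin{proof}
Since $\ell\geq(N-4)/3$, we can have $\ell\leq2$ only for $N\leq10$. The complete list is as follows.
$$
\begin{array}{c|l|l}
\ell&(n,d)&a\\\hline
0&(2,3)&2\\
1&(1,d),\ (3,3),\ (3,4),\ (5,3)&d-3,\ 1,\ 3,\ 2\\
2&(2,d)\text{ for }d\geq4,\ (4,3),\ (4,4),\ (4,5),\ (6,3),\ (8,3)&d-4,\ 0,\ 2,\ 4,\ 1,\ 2
\end{array}
$$
If $a=0$, then $\ell=(d-2)N/d$ with $d\mid N$, and this equals $3$ only for $(3,5)$ and $(7,3)$. The assertions on $L$ and on $\sigma=2a+\ell d$ can now be read off. Lastly, $c(n,d)$ is strictly increasing in $d$, and $c(n,3)=(n-1)(n+1)(n+3)/3$.
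\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_num}, Proposition \ref{prop_kernel} applies at every point of $\cM$. So $\overline\cC$ has pure dimension $\dim\cU+\gamma-N^2$.

The set $\cJ$ is constructible, irreducible and $GL_N$-invariant. It therefore contains a dense, smooth, invariant, locally closed subset. The preimage of this subset in $\cM$ is smooth and dense in $\cM_\cJ$, and its tangent spaces contain $\ker d\Theta$ by Proposition \ref{prop_kernel}. Hence $\overline\cH$ has pure dimension
\begin{equation}\label{dimH}
\dim\cJ+\gamma-N^2=k+\gamma-1=\dim\overline\cC-c(n,d),
\end{equation}
where the last equality is \eqref{codim}.

(a) By Proposition \ref{prop_onto}, $d\Theta$ is onto at every $p\in\cM$. Embed the germ of $V_k$ at $E=\Theta(p)$ in a smooth germ $Z$ with the same tangent space. Then $\Theta$ is a submersion from $(\cM,p)$ to $Z$ which factors through $V_k$, so the germ of $V_k$ equals $Z$. Thus $V_k$ is smooth along $\cC$, and $\Theta$ is a smooth morphism. Its image $\cC$ is open, and the codimension is given by \eqref{dimH}.

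(b) Here $H=H_0\oplus H_1$, so $V=\Sym^2H_0^*$ and any two elements of $V$ commute. We have $\gamma=h^2$, and we subtract \eqref{dimH} from the dimension of the grassmannian.

(c) Here the Hodge numbers are $(1,k,k,1)$, so $V=H_1\oplus\Sym^2H_1^*$ and $\gamma=1+k^2$. The set $\cH$ lies in the open subset of $G(k,V)$ formed by the graphs of linear maps $H_1\to\Sym^2H_1^*$. The commutation equations are linear on this subset: they say that the corresponding trilinear form on $H_1$ is symmetric. We obtain $\Sym^3H_1^*$, and the codimension is $\binom{k+2}3-k-k^2=k(k+1)(k-4)/6$.

(d) This is Proposition \ref{prop_quintic}, together with $k+\gamma-1=1001$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dense}]
For the five pairs \eqref{five}, the space $V$ has dimension $1,6,0,19,20$ respectively. This equals $k$, so $V_k$ is a point. For every other pair, $\overline\cH$ is contained in $\overline\cC\subset V_k$. By \eqref{dimH} and Lemma \ref{lem_num}, every component of $\overline\cC$ has larger dimension than $\overline\cH$. So $\overline\cH$ contains no component of $V_k$.
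\end{proof}

\begin{rem*}
Let $n\geq3$ and $d\geq n+3$. The subvariety in the proof of Theorem \ref{thm_old} is defined by the condition that the projection $E^0$ of $E$ to $\hom(H_0,H_1)$ has a nonzero symmetrizer in the sense of Donagi \cite{Don}. This means a nonzero linear map $q:E^0\to\hom(H_1,H_2)$ with $q(u)u'=q(u')u$ for all $u,u'\in E^0$. Every $E\in\cC$ has one, namely $u|_{H_0}\mapsto u|_{H_1}$. Since $\cC$ is open, the condition holds on every component of $V_k$ which meets $\cH$. Theorem \ref{thm_old} thus separates these components from other components of $V_k$. Theorem \ref{thm_main} identifies them, and gives the codimension of the hypersurface variations inside them.
\end{rem*}

\end{document}
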